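\documentclass[12pt]{amsart}
\usepackage{amsmath, amsfonts, amsthm, amssymb}
\usepackage[colorlinks=true, linkcolor=blue]{hyperref}

\newcommand{\Af}{\mathbb{A}_{f}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\Fp}{\mathbb{F}_p}
\newcommand{\Fpx}{\mathbb{F}_p^\times}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Qp}{\Q_p}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Zp}{\Z_p}
\newcommand{\Zm}{\Z/m}
\newcommand{\Zn}{\Z/n}
\newcommand{\hGQ}{{\widehat{G(\Q)}}}
\newcommand{\hGamma}{{\widehat{\Gamma}}}
\newcommand{\Cong}{\mathrm{Cong}}
\newcommand{\Corest}{\mathrm{CoRest}}
\newcommand{\Rest}{\mathrm{Rest}}
\newcommand{\diag}{\mathrm{diag}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\Sp}{\mathrm{Sp}}
\newcommand{\Hom}{\mathrm{Hom}}
\newcommand{\Map}{\mathrm{Map}}
\newcommand{\pr}{\mathrm{pr}}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}

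\begin{document}

\title[Non-residually finite extensions]{A short proof of Hill's theorem on
non-residually finite extensions of arithmetic groups}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Let $G$ be a simple, simply connected algebraic group over $\Q$ with positive
real rank and finite congruence kernel. Hill proved that each arithmetic
subgroup of $G$ has an extension by a finite abelian group which fails to be
residually finite. In its strong form, his theorem produces infinitely many
elements of any order $n>1$ in
\[
	\bar H^2(\Zn)=\varinjlim_\Gamma H^2(\Gamma,\Zn),
\]
all fixed by a prescribed $S$-arithmetic group. We give a short proof of the
strong form. The extensions come from an explicit cochain construction, and are
detected on finite cyclic subgroups of the profinite completion by counting
lines in $\Fp^N$. The proof needs no spectral sequences, no continuous
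cohomology and no structure theory of finite groups of Lie type.
\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

A group is called residually finite when its subgroups of finite index have
trivial intersection. Reducing matrices modulo integers shows that arithmetic
groups have this property. It can be lost, however, on passing to an extension
with finite kernel.

\subsection{}
The best known example is due to Deligne \cite{deligne}: for $g\ge 2$, the
preimage of $\Sp_{2g}(\Z)$ in a connected cover of $\Sp_{2g}(\R)$ of degree at
least $3$ is not residually finite. Examples of this kind, which are surveyed in
\cite{stover}, depend on the fundamental group of a Lie group. Hill showed that
no condition on that fundamental group is needed.

\begin{theorem}[Theorem 1 of \cite{hill}]
	\label{thm-finite}
	Suppose that $G/\Q$ is a simple, simply connected algebraic group whose real
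	rank is positive and whose congruence kernel is finite. Then each arithmetic
	subgroup $\Gamma\subset G(\Q)$ has an extension
	\[
		1\to A\to\tilde\Gamma\to\Gamma\to 1
	\]
	in which $A$ is finite abelian and $\tilde\Gamma$ is not residually finite.
\end{theorem}

In this note we give a simpler proof of this theorem and of its successive
strengthenings, Theorems 2, 3 and 4 of \cite{hill}. These are stated in
section 2. (Hill also states a single-prime variant without proof, and studies
lifting to characteristic zero by a separate argument. Those results, his
Theorems 5 and 6, are not treated here.)

\subsection{}
We keep Hill's basic observation: an $S$-arithmetic group has finite $H^3$ with
finite coefficients, whereas infinitely many of its reductions modulo primes
carry classes of degree $3$.

Hill exploits this through a spectral sequence for the continuous cohomology of
a locally compact completion. He splits a product of hyperspecial subgroups off
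this completion, using the centrality of the congruence kernel and Steinberg's
results on Schur multipliers. He then finds classes on $G(\Fp)$ using the order
formula for this group and Cartan--Eilenberg invariant classes on a maximal
torus.

Our argument runs as follows. Embed $G$ in $\GL_N$. Corestriction from the
stabilizer of a line gives a $3$-cocycle $c_p$ on $\GL_N(\Fp)$. By the pigeonhole
principle there are primes $p\ne q$ for which $c_p-c_q$ becomes a coboundary $db$
on the arithmetic group. On the congruence subgroup of level $pq$, the cochain
$b$ is a $2$-cocycle, and this defines the extension. If the extension split over
a subgroup of finite index, then $c_p-c_q$ would be a coboundary on every finite
subgroup of the profinite completion. The double coset formula shows that this
fails on a copy of $\Fpx$.

Apart from textbook group cohomology, we use strong approximation, the finiteness
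theorem of Borel and Serre, and the existence of infinitely many completely split
primes in a number field. All three are also used in \cite{hill}.

\subsection{}
Several ingredients have precedents. The reductions in section 2 follow
\cite{hill}, as do the use of split primes and the idea of summing the squares of
weights. Part (2) of Lemma \ref{lem-cochain} is a version, for a single class, of
the dimension shifting in Serre's exercises on good groups
\cite[I.2.6]{serre}; see also \cite{lorensen}. Lemma \ref{lem-lines} is a finite
analogue of the evaluation of the transfer of a projective bundle by fixed points
(compare \cite{brumfiel-madsen}). The class it produces stands in for the
characteristic classes which Quillen \cite{quillen} obtained by Brauer lifting,
and testing such classes on cyclic subgroups is a standard device (see for
example \cite{jft}). For $\SL_N$ with $N$ large, the connection between the
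second homology of congruence subgroups and $K_3$ was studied by Calegari
\cite{calegari}. None of the results of these works is used below.

\section{Statement of Results}

From now on $G$ is an algebraic group over $\Q$ with the following properties:
\begin{enumerate}
	\item $G$ is simple over $\Q$ (perhaps not absolutely simple) and is
	algebraically simply connected;
	\item $G(\R)$ is not compact;
	\item $G$ has finite congruence kernel.
\end{enumerate}
After passing to a subgroup of finite index, the extension in
Theorem \ref{thm-finite} can be made central, with any finite cyclic kernel.

\begin{theorem}[Theorem 2 of \cite{hill}]
	\label{thm-central}
	Given an arithmetic subgroup $\Gamma\subset G(\Q)$ and an integer $n>1$, one
	can find a subgroup $\Upsilon\subset\Gamma$ of finite index and a central
	extension
	\[
		1\to\Zn\to\tilde\Upsilon\to\Upsilon\to 1
	\]
	whose kernel lies in every finite index subgroup of $\tilde\Upsilon$.
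\end{theorem}

\begin{proof}[Proof of Theorem \ref{thm-finite}]
	Take $\tilde\Upsilon$ as in Theorem \ref{thm-central}, and let $A$ be the
	finite $\Gamma$-module $\Map(\Upsilon\backslash\Gamma,\Zn)$. By Shapiro's lemma
	(recalled in section \ref{sect-cohomology}), there is an extension
	$\tilde\Gamma$ of $\Gamma$ by $A$, in which the preimage $\Delta$ of $\Upsilon$
	surjects onto $\tilde\Upsilon$ compatibly with the projections to $\Upsilon$.
	If $\tilde\Gamma$ were residually finite, some finite index subgroup of
	$\Delta$ would meet $A$ trivially, and so would inject into $\Upsilon$. Its
	image in $\tilde\Upsilon$ would have finite index and would meet $\Zn$
	trivially, contrary to the choice of $\tilde\Upsilon$.
\end{proof}

\subsection{The strong form of Theorem \ref{thm-central}}

For a finite abelian group $A$ with trivial action, put
\[
	\bar H^i(A)=\varinjlim_\Upsilon H^i(\Upsilon,A),
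\]
the limit being taken over the arithmetic subgroups of $G(\Q)$ under restriction.
Let $\hGQ$ be the completion of $G(\Q)$ for the topology in which the arithmetic
subgroups are basic neighbourhoods of $1$. The congruence kernel $\Cong(G)$ is the
kernel of the natural map $\pr:\hGQ\to G(\Af)$.

The group $G(\Q)$ acts on $\bar H^i(A)$ by conjugation, and a class defined on
$\Upsilon$ is fixed by $\Upsilon$. The action therefore extends to an action of
$\hGQ$ with open stabilizers. For a finite set $S$ of primes, an
\emph{$S$-arithmetic level} is the preimage $L\subset\hGQ$ of an open subgroup
\[
	\prod_{p\in S}G(\Qp)\times\prod_{p\notin S}K_p\ \subset\ G(\Af),
\]
with each $K_p$ compact and open in $G(\Qp)$.

\begin{theorem}[Theorems 3 and 4 of \cite{hill}]
	\label{thm-main}
	Let $L$ be an $S$-arithmetic level and let $n>1$. For every $r\ge1$, the
	group $\bar H^2(\Zn)^L$ has a subgroup isomorphic to $(\Zn)^r$. In particular
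	$\bar H^2(\Zn)^L$, and hence also $\bar H^2(\Zn)$, has infinitely many elements
	of order $n$.
\end{theorem}

We prove this in section 4, leaving one calculation in $\GL_N(\Fp)$ to section 5.

\begin{proof}[Proof of Theorem \ref{thm-central}]
	By Theorem \ref{thm-main} there is a class $\sigma\in\bar H^2(\Zn)$ of order
	$n$. Represent it by a central extension $\tilde\Upsilon$ of a finite index
	subgroup $\Upsilon\subset\Gamma$. Let $\Phi\subset\tilde\Upsilon$ have finite
	index, let $\Upsilon'$ be its image in $\Upsilon$, and put $D=\Phi\cap\Zn$. A
	set-theoretic section $\Upsilon'\to\Phi$ gives a cocycle on $\Upsilon'$ which
	represents $\sigma$ and takes values in $D$. Thus $|D|\cdot\sigma=0$, and so
	$D=\Zn$.
\end{proof}

\section{Background material}

\subsection{Group cohomology}
\label{sect-cohomology}

All cohomology is that of discrete groups. The following facts can be found in
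Chapters III and IV of \cite{brown}.
\begin{itemize}
	\item
	Inner automorphisms act trivially on cohomology. Hence the restriction of a
	class to a normal subgroup is invariant under conjugation by the whole group.
	\item
	The order of a finite group kills its cohomology in positive degrees.
	\item
	(Shapiro's lemma.) Let $\Upsilon$ be a subgroup of $\Gamma$, and let $\Gamma$
	act on $M=\Map(\Upsilon\backslash\Gamma,A)$ by $(gv)(x)=v(xg)$. Restriction,
	followed by evaluation at the trivial coset, is an isomorphism
	$H^i(\Gamma,M)\to H^i(\Upsilon,A)$.
	\item
	Let $E\to Q$ be the extension with class $y\in H^2(Q,M)$, for some $Q$-module
	$M$. A homomorphism $\phi$ into $Q$ lifts to $E$ if and only if $\phi^*y=0$.
	\item
	(The double coset formula.) If $C$ and $P$ are subgroups of a finite group $Q$
	and $v\in H^i(P,A)$, then
	\[
		\Rest^Q_C\,\Corest^P_Q(v)
		=\sum_{g\in C\backslash Q/P}
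		\Corest^{C\cap gPg^{-1}}_C\,\Rest^{gPg^{-1}}_{C\cap gPg^{-1}}(gv).
	\]
\end{itemize}

The next lemma allows us to enlarge the coefficients.

\begin{lemma}
	\label{lem-coefficients}
	If $n$ divides $m$, then $\bar H^2(\Zn)$ is isomorphic, as a $\hGQ$-module, to
	the $n$-torsion subgroup of $\bar H^2(\Zm)$.
\end{lemma}

\begin{proof}
	We have $\bar H^1(A)=0$ for finite $A$, since a homomorphism to $A$ vanishes on
	a subgroup of finite index. By the long exact sequence, $\bar H^2$ is therefore
	a left exact functor on finite abelian groups. Apply it to
	$0\to\Zn\to\Zm\xrightarrow{\,n\,}\Zm$.
\end{proof}

\subsection{Arithmetic groups}
\label{sect-arithmetic}

Fix an embedding $G\subset\GL_N$ over $\Q$, and write
$G(\Zp)=G(\Qp)\cap\GL_N(\Zp)$. We quote two theorems.
\begin{itemize}
	\item
	(Strong approximation, \cite[Theorem 7.12]{platonov-rapinchuk}.) Under
	hypotheses (1) and (2), $G(\Q)$ is dense in $G(\Af)$. Consequently the closure
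	in $G(\Af)$ of an arithmetic subgroup is open.
	\item
	(Borel--Serre, \cite[Th\'eor\`eme 6.2]{borel-serre}.) An $S$-arithmetic subgroup
	$\Lambda$ of a reductive group over $\Q$ is of type $FP_\infty$. Consequently
	$H^3(\Lambda,\Zm)$ is finite for every $m\ge 1$.
\end{itemize}
The closure in $\hGQ$ of an arithmetic subgroup $\Gamma$ is its profinite
completion $\hGamma$. Hypothesis (3) is used only in the following lemma.

\begin{lemma}
	\label{lem-lift}
	Let $\Gamma$ be an arithmetic subgroup. For all but finitely many primes $p$,
	the inclusion $G(\Zp)\to G(\Af)$ lifts to a homomorphism $G(\Zp)\to\hGamma$.
\end{lemma}

\begin{proof}
	As $\Cong(G)$ is finite, some open subgroup $U\subset\hGamma$ meets it
	trivially. Then $U\to\pr(U)$ is an isomorphism. The group $\pr(U)$ is the
	closure of the arithmetic group $\Gamma\cap U$, so it is open in $G(\Af)$.
	Hence it contains $G(\Zp)$ for all but finitely many $p$.
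\end{proof}

\section{Proof of Theorem \ref{thm-main}}

\subsection{From $3$-cocycles to $2$-cocycles}

In this subsection $\Lambda$ is any group and $A$ is a finite abelian group with
trivial action. Let $\phi:\Lambda\to Q$ be a homomorphism to a finite group, with
kernel $\Lambda_0$. Let $c$ be a $3$-cocycle on $Q$ with values in $A$, normalized
to vanish whenever one of its arguments is $1$. Suppose that
\[
	\phi^*c=db
\]
for some $2$-cochain $b$ on $\Lambda$. Since $\phi^*c$ vanishes on $\Lambda_0$, the
restriction of $b$ to $\Lambda_0$ is a cocycle. Let $\sigma\in H^2(\Lambda_0,A)$ be
its class.

\begin{lemma}
	\label{lem-cochain}
	The class $\sigma$ has the following properties.
	\begin{enumerate}
		\item
		It is invariant under conjugation by $\Lambda$.
		\item
		Let $\Gamma$ be a subgroup of $\Lambda$, and extend $\phi|_\Gamma$
		continuously to $\hGamma$. If $\sigma$ vanishes on a finite index subgroup
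		of $\Gamma\cap\Lambda_0$, then $(\phi\circ\iota)^*[c]=0$ for every
		homomorphism $\iota$ from a finite group to $\hGamma$.
	\end{enumerate}
\end{lemma}

\begin{proof}
	Let $M=\Map(Q,A)$, with $Q$ acting by right translation, and identify $A$ with
	the submodule of constant functions. Define an $M$-valued $2$-cochain on $Q$ by
	$f(g,h)(x)=c(x,g,h)$. The cocycle relation
	\[
		c(g,h,k)=c(xg,h,k)-c(x,gh,k)+c(x,g,hk)-c(x,g,h)
	\]
	says that $c=df$. Therefore
	\[
		z=b-\phi^*f
	\]
	is an $M$-valued $2$-cocycle on the whole of $\Lambda$. It agrees with $b$ on
	$\Lambda_0$.

	(1) The group $\Lambda_0$ acts trivially on $M$, so evaluation at $1$ splits
	the inclusion $A\to M$ of $\Lambda_0$-modules. The $\Lambda$-equivariant map
	$H^2(\Lambda_0,A)\to H^2(\Lambda_0,M)$ is thus injective. It takes $\sigma$ to
	the restriction of $[z]$, which is $\Lambda$-invariant.

	(2) Choose $\Upsilon\subset\Gamma\cap\Lambda_0$, normal and of finite index in
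	$\Gamma$, on which $\sigma$ vanishes. Replace $\Lambda$ by $\Gamma$ and $Q$ by
	$\Gamma/\Upsilon$, pull back $b$ and $c$ to these groups, and form $M$, $f$ and
	$z$ from the new data. This leaves $(\phi\circ\iota)^*[c]$ unchanged. We may
	therefore assume that $\Lambda=\Gamma$, that $\phi$ is surjective and that
	$\sigma=0$. Shapiro's isomorphism takes $[z]$ to $\sigma$, so now $[z]=0$.

	Modulo $A$, the cochain $f$ is a cocycle. Let $y\in H^2(Q,M/A)$ be its class,
	and let $\pi:E\to Q$ be the corresponding extension; the group $E$ is finite.
	The connecting homomorphism takes $y$ to $[c]$, and $\pi^*y=0$, so
	$\pi^*[c]=0$. On the other hand, reducing the equation $[z]=0$ modulo $A$ gives
	$\phi^*y=0$. Hence $\phi$ lifts to a homomorphism $\Gamma\to E$. As $E$ is
	finite, this lift extends continuously to $\hGamma$. It follows that
	$\phi\circ\iota$ factors through $\pi$, and so $(\phi\circ\iota)^*[c]=0$.
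\end{proof}

\subsection{Cyclic subgroups of the profinite completion}

Fix $L$ and $n$ as in Theorem \ref{thm-main}. The group $\Lambda=G(\Q)\cap L$ is
$S$-arithmetic. It is dense in $L$ because $L$ is open, so a class in
$\bar H^2(A)$ which is fixed by $\Lambda$ is fixed by $L$. Choose an arithmetic
subgroup $\Gamma\subset\Lambda$; then $\hGamma\subset L$.

Over $\overline\Q$, the group $G$ contains a one-dimensional torus. Diagonalizing
this torus, we obtain an embedding $\lambda:\GL_1\to G$ of the form
\[
	\lambda(t)=w\cdot\diag(t^{a_1},\ldots,t^{a_N})\cdot w^{-1},
	\qquad w\in\GL_N(\overline\Q),
\]
where the integers $a_i$ have greatest common divisor $1$. Put
\begin{equation}
	\label{eq-m}
	s=\sum_i a_i^2,
	\qquad
	e=\prod_{a_i>a_j}(a_i-a_j),
	\qquad
	m=e\,s\,n.
\end{equation}

Let $F$ be the number field generated by the entries of $w$ and the $m$-th roots
of unity. Infinitely many primes $p$ split completely in $F$; for each of them we
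fix an embedding $F\subset\Qp$. Call such a prime \emph{admissible} if
\begin{enumerate}
	\item $p\notin S$ and $K_p=G(\Zp)$;
	\item $w\in\GL_N(\Zp)$;
	\item $p\nmid m$, so that $p\equiv1\bmod m$;
	\item $G(\Zp)$ lifts to $\hGamma$ as in Lemma \ref{lem-lift}.
\end{enumerate}
Each condition excludes only finitely many primes, so infinitely many are
admissible. For admissible $p$ we have homomorphisms
\[
	\rho_p:L\to\GL_N(\Fp),
	\qquad
	\iota_p:\Fpx\to\Zp^\times\xrightarrow{\ \lambda\ }G(\Zp)\to\hGamma .
\]
Here $\rho_p$ is the continuous map which reduces the $p$-component modulo $p$. In
$\iota_p$, the first arrow is the Teichm\"uller lift and the last is the lift in
(4). For admissible $q\ne p$, the composite $\rho_q\circ\iota_p$ is trivial. The
composite $\rho_p\circ\iota_p$ is conjugate in $\GL_N(\Fp)$ to
$t\mapsto\diag(t^{a_1},\ldots,t^{a_N})$. By Lemma \ref{lem-lines} in the next
section, there is therefore a normalized $3$-cocycle $c_p$ on $\GL_N(\Fp)$, with
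values in $\Zm$, such that
\begin{equation}
	\label{eq-order}
	\text{the order of $(\rho_p\circ\iota_p)^*[c_p]$ is a multiple of $n$.}
\end{equation}

\subsection{The end of the proof}

The group $H^3(\Lambda,\Zm)$ is finite. We can therefore choose distinct admissible
primes $p_0,\ldots,p_r$ for which the classes $[c_{p_i}]$ all have the same
pullback to $\Lambda$. Let
\[
	\phi=(\rho_{p_0},\ldots,\rho_{p_r}):
	L\longrightarrow Q=\prod_{i=0}^r\GL_N(\F_{p_i}),
\]
and regard each $c_{p_i}$ as a cocycle on $Q$. For $1\le i\le r$, choose a
$2$-cochain $b_i$ on $\Lambda$ with
\[
	db_i=\phi^*(c_{p_i}-c_{p_0})\quad\text{on }\Lambda.
\]
The restriction of $b_i$ to the arithmetic group $\Gamma\cap\ker\phi$ defines a
class $\sigma_i\in\bar H^2(\Zm)$. By Lemma \ref{lem-cochain}(1), this class is
fixed by $\Lambda$, and hence by $L$.

Suppose that $\sum x_i\sigma_i=0$ for some integers $x_1,\ldots,x_r$. Then
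Lemma \ref{lem-cochain}(2) applies to
\[
	b=\sum_{i=1}^r x_ib_i,\qquad c=\sum_{i=1}^r x_i(c_{p_i}-c_{p_0}).
\]
Take $\iota=\iota_{p_j}$, where $1\le j\le r$. Every component of $\phi\circ\iota$
other than the $j$-th is trivial, so
\[
	0=(\phi\circ\iota)^*[c]=x_j\cdot(\rho_{p_j}\circ\iota_{p_j})^*[c_{p_j}].
\]
By \eqref{eq-order}, each $x_j$ is a multiple of $n$.

Let $B\subset\bar H^2(\Zm)^L$ be the finite abelian group generated by
$\sigma_1,\ldots,\sigma_r$. We have just shown that
$\sum x_i\sigma_i\mapsto(x_1,\ldots,x_r)$ is a well defined surjection
$B\to(\Zn)^r$. By duality, each quotient of a finite abelian group is isomorphic
to a subgroup, so $B$ contains a copy of $(\Zn)^r$. This copy is killed by $n$,
and Lemma \ref{lem-coefficients} identifies it with a subgroup of
$\bar H^2(\Zn)^L$. \qed

\section{A lemma on the cohomology of $\GL_N(\Fp)$}

It remains to construct the classes used in \eqref{eq-order}.

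\begin{lemma}
	\label{lem-lines}
	Let $a_1,\ldots,a_N$ be integers with greatest common divisor $1$, let $n\ge1$,
	and define $s$, $e$ and $m$ by \eqref{eq-m}. Let $p\equiv1\bmod m$ be prime, and
	identify $C=\Fpx$ with a subgroup of $\GL_N(\Fp)$ by
	$t\mapsto\diag(t^{a_1},\ldots,t^{a_N})$. Then there is a class in
	$H^3(\GL_N(\Fp),\Zm)$ whose restriction to $C$ has order divisible by $n$.
\end{lemma}

\begin{proof}
	Since $C$ is cyclic, $H^3(C,\Z)=0$ and $H^4(C,\Z)$ is cyclic of order $p-1$,
	generated by the square of a generator of $H^2(C,\Z)=\Hom(C,\Q/\Z)$. The
	Bockstein map identifies $H^3(C,\Zm)$ with the $m$-torsion in $H^4(C,\Z)$. Thus
	$H^3(C,\Zm)$ is cyclic of order $m$, and the endomorphism $t\mapsto t^a$ of $C$
	acts on it as multiplication by $a^2$. Fix a generator $u$.

	For a line $\ell\subset\Fp^N$, let $P_\ell$ be its stabilizer in $\GL_N(\Fp)$,
	and let $\chi_\ell:P_\ell\to\Fpx$ be the character by which $P_\ell$ acts on
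	$\ell$. Choose one line $\ell_0$ and define
	\[
		\tau=\Corest^{P_{\ell_0}}_{\GL_N(\Fp)}\big(\chi_{\ell_0}^*u\big).
	\]
	The group $\GL_N(\Fp)$ is transitive on lines, and conjugation by $g$ carries
	$(P_\ell,\chi_\ell)$ to $(P_{g\ell},\chi_{g\ell})$. With $C_\ell=C\cap P_\ell$,
	the double coset formula therefore reads
	\[
		\tau|_C=\sum_\ell\Corest^{C_\ell}_C\big((\chi_\ell|_{C_\ell})^*u\big),
	\]
	where $\ell$ runs over representatives of the $C$-orbits of lines. For an
	integer $a$, let $V_a$ be the span of those standard basis vectors whose index
	$i$ satisfies $a_i=a$. There are two kinds of term.
	\begin{itemize}
		\item[Case 1.]
		The line $\ell$ lies in some $V_a$. Then $C$ fixes $\ell$ and
		$\chi_\ell(t)=t^a$, so the term is $a^2u$. If $\dim V_a=d$, then the number
		of lines in $V_a$ is $1+p+\cdots+p^{d-1}\equiv d\bmod m$. These terms
		therefore add up to $\sum_a(\dim V_a)\,a^2u=su$.
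		\item[Case 2.]
		The line $\ell$ lies in no $V_a$. Then a vector spanning $\ell$ has non-zero
		coordinates in two positions $i,j$ with $a_i>a_j$. Every $t\in C_\ell$
		satisfies $t^{a_i-a_j}=1$. Hence the order of the cyclic group $C_\ell$
		divides $e$, and the term is killed by $e$.
	\end{itemize}
	We conclude that $e\cdot\tau|_C=es\cdot u$. As $u$ has order $m=esn$, this
	element has order exactly $n$. Hence $n$ divides the order of $\tau|_C$.
\end{proof}

\end{document}
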